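\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Short proofs of the optimality theorems\\ for uniform semi-Latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\parindent=0pt
\parskip=3pt
A semi-Latin square is \textit{uniform} when the number of treatments shared
by two cells in different rows and different columns is constant. Bailey and
Soicher proved that, for any size admitting a uniform square, uniformity is
equivalent to Schur optimality. They also identified the uniform squares of
minimum pairwise-variance aberration whenever a complete set of mutually
orthogonal Latin squares exists. We give short, self-contained proofs of both
theorems, including the earlier results of Soicher on which they were based.
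The first theorem is read off from an identity between two sums of squares,
and the second from a count inside a single block.
\end{abstract}

\section{Introduction}

Throughout, $n>2$ and $k>0$ are integers. An $(n\times n)/k$
\textit{semi-Latin square} is an arrangement of $nk$ \textit{treatments} in
an $n\times n$ array, $k$ to a cell, in which every row and every column
contains each treatment exactly once. The set of treatments in a cell is a
\textit{block}. Blocks in different cells are counted as different, even if
they are equal as sets. We call two blocks \textit{skew} if they lie in
different rows and different columns. Different blocks that are not skew are
disjoint.

The square is \textit{uniform} if any two skew blocks share the same number
$\mu$ of treatments. The treatments of a block are distributed among the
$n-1$ blocks skew to it in any other row, so then $k=\mu(n-1)$ and $\mu\ge1$.

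\citet{Soicher12} introduced uniform squares, found their canonical
efficiency factors, and showed that they are Schur optimal. \citet{BS21}
proved the converse, for sizes at which a uniform square exists, in analogy
with a theorem of \citet{BMM95} on affine resolvable designs. They went on to
rank uniform squares by the pairwise-variance (PV) aberration of
\citet{Morgan10}, and found the best ones when there are $n-1$ mutually
orthogonal Latin squares (MOLS) of order~$n$. These are the two principal
theorems of their paper (Theorems~2 and~5 in the arXiv version), and here we
prove both in full.

Their proof of the first theorem takes from \citet{Soicher12} the spectrum of
a uniform square, its Schur optimality, and an inclusion between null spaces.
It then passes to dual designs and shows that two concurrence matrices agree
on each of three eigenspaces. In Section~\ref{SEC:schur} we instead equate
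the spread of the eigenvalues of an arbitrary square with the spread of its
block intersection sizes. This one identity yields the spectrum, the
optimality and the converse. No eigenspace has to be determined, and the only
eigenvector used is the all-$1$ vector.

Their proof of the second theorem rests on an inequality for a wider class of
block designs (their Theorem~4), together with Theorem~3.3 of
\citet{Soicher12}, which splits a uniform square with $\mu=1$ into MOLS. In
Section~\ref{SEC:pv} we use neither. A single count gives the inequality for
semi-Latin squares, and when it is tight the same count exhibits the Latin
squares.

The proofs assume only basic facts about the rank, trace and eigenvalues of
real symmetric matrices. Earlier work is cited for credit alone.

\section{Schur optimality}
\label{SEC:schur}

The \textit{concurrence} $\Lambda_{\alpha\beta}$ of treatments $\alpha$ and
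$\beta$ in an $(n\times n)/k$ semi-Latin square counts the blocks that
contain both. Thus $\Lambda=NN^{\top}$, where $N$ is the $nk\times n^2$
treatment--block incidence matrix. The matrix $\Lambda$ is positive
semidefinite, and $\Lambda\mathbf{1}=nk\mathbf{1}$ for the all-$1$ vector
$\mathbf{1}$. The \textit{canonical efficiency factors} are the numbers
$1-\theta/(nk)$, as $\theta$ runs through the other $nk-1$ eigenvalues of
$\Lambda$, with multiplicity. A square is \textit{Schur optimal} if, for
every $\ell=1,\ldots,nk-1$, it maximises the sum of the $\ell$ smallest
canonical efficiency factors among all $(n\times n)/k$ semi-Latin squares.

The following theorem is due to \citet{Soicher12} and \citet{BS21}.

\begin{thm}
\label{TH:schur}
Suppose that $S$ is a uniform $(n\times n)/k$ semi-Latin square. Then:
\begin{enumerate}
\item $S$ has $(n-1)^2$ canonical efficiency factors equal to $1-1/(n-1)$,
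and the other $nk-1-(n-1)^2$ are equal to $1$;
\item an $(n\times n)/k$ semi-Latin square is Schur optimal if and only if it
is uniform.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m:=(n-1)^2$ and $\mu:=k/(n-1)$, and note that $nk\ge n(n-1)>m+1$. Let
$T$ be any $(n\times n)/k$ semi-Latin square, with matrices $N$ and $\Lambda$
as above.

The incidence vectors of the blocks in any row or column of $T$ add up to
$\mathbf{1}$. So the column space of $N$ is spanned by $\mathbf{1}$ and the
vectors of the $m$ blocks outside the last row and last column of $T$. Hence
$\Lambda$ has rank at most $m+1$, and its eigenvalues can be listed as
\[ nk,\ \theta_1,\ldots,\theta_m,\ 0,\ldots,0,
\qquad\text{where }\theta_1\ge\cdots\ge\theta_m\ge0. \]

Since $\sum_i\theta_i=\tr\Lambda-nk=nk(n-1)$, the $\theta_i$ have mean
$n\mu$. There are $n^2m$ ordered pairs $(B,C)$ of skew blocks, and each of
the $nk$ treatments lies in $B\cap C$ for $n(n-1)$ of them, so the sizes
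$|B\cap C|$ of these intersections have mean $\mu$. Moreover, the
$(B,C)$-entry of $N^{\top}N$ is $|B\cap C|$, so
\[ (nk)^2+\sum_{i=1}^m\theta_i^2=\tr(\Lambda^2)=\tr\bigl((N^{\top}N)^2\bigr)
 =n^2k^2+\sum_{(B,C)\text{ skew}}|B\cap C|^2 . \]
Subtracting $n^2k^2+n^2m\mu^2$ from both sides, and using the two means, we
obtain
\begin{equation}
\label{EQ:squares}
\sum_{i=1}^m(\theta_i-n\mu)^2
 =\sum_{(B,C)\text{ skew}}\bigl(|B\cap C|-\mu\bigr)^2 .
\end{equation}
Thus $T$ is uniform if and only if every $\theta_i$ equals $n\mu$. As
$n\mu/(nk)=1/(n-1)$, this proves statement~1.

The mean of $\theta_1,\ldots,\theta_\ell$ is at least the overall mean
$n\mu$, with equality for $\ell=m$. So no partial sum of
$\theta_1,\ldots,\theta_m,0,\ldots,0$ is smaller than it is for a uniform
square, which says that uniform squares are Schur optimal. Conversely, if $T$
is Schur optimal then comparison with $S$ for $\ell=1$ gives
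$\theta_1\le n\mu$. Then every $\theta_i$ equals the mean $n\mu$, and $T$ is
uniform.
\end{proof}

The rank bound is the classical one for the span of the permutation matrices.
Its use for optimality of semi-Latin squares, in the form of $2n-2$ null
vectors, comes from \citet{Soicher12}. The trace of the squared matrix is the
standard tool of $(M,S)$-optimality: see \citet{EH74}, and \citet{Jacroux78}
for dual designs. Second moments of concurrences are also used for sets of
permutations by \citet{SLS21}. The saving here comes from combining rank and
trace in~(\ref{EQ:squares}), whose two sides vanish together.

\section{Pairwise-variance aberration}
\label{SEC:pv}

Let $S$ be a uniform $(n\times n)/k$ semi-Latin square, and write $\eta_i(S)$
for the number of $2$-subsets $\{\alpha,\beta\}$ of its treatments with
$\Lambda_{\alpha\beta}=i$. The \textit{PV aberration} of $S$ is the sequence
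$\eta(S):=(\eta_0(S),\ldots,\eta_n(S))$. It is \textit{minimum} if it is
lexicographically least among those of the uniform $(n\times n)/k$ squares.

The \textit{superposition} of Latin squares of order $n$ on disjoint symbol
sets has, in each cell, all the symbols that these squares have there. A
\textit{$\mu$-fold inflation} of a semi-Latin square replaces every treatment
by $\mu$ distinct copies, each occupying the cells of the original.

The superposition of $n-1$ MOLS of order $n$ is uniform. Indeed, the $n-1$
symbols of a block have $(n-1)^2$ occurrences in the $(n-1)^2$ blocks skew to
it. Orthogonality allows at most one in each, so there is exactly one in
each. A $\mu$-fold inflation of this superposition is therefore a uniform
$(n\times n)/(\mu(n-1))$ square.

The next theorem is due to \citet{BS21}.

\begin{thm}
\label{TH:pv}
Let $S$ be a uniform $(n\times n)/k$ semi-Latin square, and put
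$\mu:=k/(n-1)$. Then $\eta_0(S)\ge nk^2/2$, and each of the following
statements implies the others:
\begin{enumerate}
\item $\eta_0(S)=nk^2/2$;
\item $\eta(S)=(nk^2/2,\ n^2k(k-\mu)/2,\ 0,\ldots,0,\ nk(\mu-1)/2)$;
\item $S$ arises by $\mu$-fold inflation from a superposition of $n-1$ MOLS
of order~$n$;
\item there are $n-1$ MOLS of order $n$, and $S$ has minimum PV aberration.
\end{enumerate}
\end{thm}

\begin{proof}
Call two treatments \textit{parallel} if their concurrence is $0$. Take a
treatment $\alpha$ and a block $B$ not containing it. Of the $n$ blocks
containing $\alpha$, one is in the row of $B$, another is in the column of
$B$, and the remaining $n-2$ are skew to $B$. Hence
\[ \sum_{\beta\in B}\Lambda_{\alpha\beta}=(n-2)\mu=k-\mu . \]
The $k$ terms on the left are non-negative integers, so:
\begin{itemize}
\item[$(*)$] $B$ contains at least $\mu$ treatments parallel to $\alpha$. If
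it contains exactly $\mu$, then $\Lambda_{\alpha\beta}\le1$ for all
$\beta\in B$.
\end{itemize}
Adding over the $n-1$ blocks of any one row that do not contain $\alpha$, we
see that at least $k$ treatments are parallel to $\alpha$. Thus
$\eta_0(S)\ge nk^2/2$.

($1\Rightarrow2$) Equality forces the number in $(*)$ to be exactly $\mu$ for
every $\alpha$ and every $B$ not containing $\alpha$. So if
$\Lambda_{\alpha\beta}\ge2$, then every block containing $\beta$ contains
$\alpha$, and the two treatments occupy the same $n$ cells. Group the
treatments into classes according to the cells they occupy. The class of
$\alpha$ is then the intersection of any two blocks containing $\alpha$, and
has size $\mu$. Hence $\alpha$ has concurrence $n$ with $\mu-1$ other
treatments, concurrence $0$ with $k$, and concurrence $1$ with the remaining
$nk-k-\mu=n(k-\mu)$. Multiplying by $nk/2$ gives statement~2.

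($1\Rightarrow3$) Keep one treatment from each of these classes. This leaves
a square $T$, with $n(n-1)$ treatments, of which $S$ is a $\mu$-fold
inflation. In $T$, let $L(\alpha)$ consist of $\alpha$ and the treatments
parallel to it. The $\mu$ treatments in $(*)$ form a single class, so
$L(\alpha)$ has exactly one member in each cell. It is therefore the symbol
set of a Latin square of order $n$. Distinct symbols of a Latin square are
parallel, so $\beta\in L(\alpha)$ implies $L(\alpha)\subseteq L(\beta)$, and
these two $n$-sets are equal. Thus $T$ is a superposition of $n-1$ Latin
squares. Symbols from different squares are neither parallel nor in the same
class, so they have concurrence~$1$. That is, the squares are mutually
orthogonal.

($2\Rightarrow1$ and $3\Rightarrow1$) The first is immediate. For the second,
a copy of a symbol is parallel to precisely the $\mu(n-1)=k$ copies of the
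other symbols of its Latin square.

($1\Leftrightarrow4$) Either statement implies that there are $n-1$ MOLS of
order $n$. A $\mu$-fold inflation of their superposition is uniform, and
attains the bound on $\eta_0$ by ($3\Rightarrow1$). All uniform squares
attaining the bound have the same $\eta$, by ($1\Rightarrow2$), so they are
exactly the ones with minimum PV aberration.
\end{proof}

For $\mu=1$, the count behind $(*)$ is the textbook verification of the
parallel axiom for a design with the parameters of an affine plane, and the
passage from parallel classes to MOLS is the classical correspondence of
\citet{Bose38}. The observation used here is that, for arbitrary $\mu$, this
count already contains the bound on $\eta_0$ and its case of equality.

\end{document}
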